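\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\AA{{\mathbb A}}
\def\N{{\mathbb N}}
\def\FF{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cJ{{\mathcal J}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fm{{\mathfrak m}}
\def\g{{\mathfrak g}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf Rational Singularities of Jet Schemes}

{\bf in Several Variables}
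\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and let
$\cA_r$ be the class of finite dimensional local $k$-algebras of embedding
dimension at most $r$. For a scheme $X$ of finite type and $A\in\cA_r$, the
scheme of $A$-jets $X_A$ parametrizes the morphisms $\Spec A\to X$. For
$A=k[t]/(t^{m+1})$ this is the usual jet scheme $X_m$.

Musta\c{t}\v{a} \cite{mustata} proved that a locally complete intersection
(l.c.i.) variety has irreducible jet schemes exactly when it has rational
singularities. We are interested in the singularities of the jet schemes
themselves. These can be bad even when those of $X$ are very mild: the first jet
scheme of the surface $xy=z^2$ is not normal. Since a jet of $X_m$ is a jet of $X$
in two variables, one is led to arbitrary $A$. Motivic integration on a
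resolution is no longer available here, because formal discs of higher
dimension do not lift to the resolution.

Our main result says that convolution makes all these schemes mild at once. If
$\varphi_i\colon Y_i\to G$ are morphisms to an algebraic group, their convolution is
$$\varphi_1*\cdots*\varphi_t\colon Y_1\times\cdots\times Y_t\to G,\qquad
(y_1,\ldots,y_t)\mapsto\varphi_1(y_1)\cdots\varphi_t(y_t).$$
When $Y_i$ is smooth and $\varphi_i$ is dominant, the annihilator $\cJ_{\varphi_i}$ of
$\coker(d\varphi_i)$ is a nonzero ideal, so its order at the points of $Y_i$ is bounded.

\begin{theorem}\label{main}
Let $G$ be a connected algebraic group of dimension $g\geq 1$, and let
$\varphi_i\colon Y_i\to G$, for $1\leq i\leq t$, be dominant morphisms from smooth
varieties. Let $\mu\geq 1$ be an integer such that each $\cJ_{\varphi_i}$ has order at most
$\mu$ at every point. Put $\Phi=\varphi_1*\cdots*\varphi_t$.
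\begin{enumerate}
\item[i)] If $t\geq 2g(2\mu)^r$, then $\Phi_A$ is flat for every $A\in\cA_r$.
\item[ii)] If $t>2g(2\mu)^{r+1}$, then for every $A\in\cA_r$, all the fibers of $\Phi_A$
are l.c.i.\ and have rational singularities.
\end{enumerate}
\end{theorem}

Flat morphisms whose fibers have rational singularities were studied by Aizenbud
and Avni \cite{aa} in connection with representation growth. Glazer and Hendel
\cite{gh1}, \cite{gh2} proved that sufficiently high convolution powers have this
property, which is the case $A=k$ of the theorem. Their result can be applied to
each $\varphi_A$ separately, but the number of factors then depends on $A$. The content
of Theorem~\ref{main} is that one number works for all $A\in\cA_r$. For instance,
more than $8g\mu^2$ factors give rational singularities on every $X_m$, for every fiber $X$ of
$\Phi$. For fixed $r$, the order of growth in $\mu$ cannot be improved.

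For functions we have a more precise result. We say that a regular function $f$
has \emph{order at most $d$} if $f-f(y)$ has multiplicity at most $d$ at every
point $y$. Let $p_r(d)$ be the smallest even integer which is $\geq d^r$.

\begin{theorem}\label{sums}
For $1\leq i\leq N$, let $f_i$ be a function of order at most $d_i$ on a smooth variety
$Y_i$, where $d_i\geq 2$. Let $X\subset\prod_iY_i$ be defined by
$f=f_1(y_1)+\cdots+f_N(y_N)$, and put $\sigma_r=\sum_i1/p_r(d_i)$. For $r\geq1$ and
$A\in\cA_r$, the following hold.
\begin{enumerate}
\item[i)] If $\sigma_r\geq 1$, then $X_A$ is l.c.i.\ of pure dimension $\dim_kA\cdot\dim X$.
\item[ii)] If $\sigma_{r+1}\geq 1$, then $X_A$ is normal and log canonical.
\item[iii)] If $\sigma_{r+1}>1$, then $X_A$ has rational singularities.
\end{enumerate}
\end{theorem}

The $f_i$ may have non-isolated singularities, and need not be reduced. For even $d_i$
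the threshold is optimal, as the next statement shows.

\begin{corollary}\label{brieskorn}
Let $X\subset\AA^N$ be defined by $T_1^{d_1}+\cdots+T_N^{d_N}$, where $N\geq 3$ and the
$d_i$ are even. For $r\geq 1$, the scheme $X_A$ is pure dimensional for all $A\in\cA_r$
if and only if $\sum_i1/d_i^r\geq 1$. All the $X_m$ are normal and log canonical if and
only if $\sum_i1/d_i^2\geq 1$, and they all have rational singularities if this
inequality is strict.
\end{corollary}

One should compare this with the condition $\sum_i1/d_i>1$, shown in \cite{mustata}
to be equivalent to the irreducibility of all $X_m$. Jets over arbitrary
finite local algebras, and the role of the number $d^r$ for iterated jets of cones of
degree $d$, are discussed in \cite{mustata2}.

These results fall short of a characterization of all the l.c.i.\ varieties whose jet
schemes have rational singularities. We do not know such a characterization, and
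we return to this at the end of the paper.

\smallskip

Here is the idea of the proof of Theorem~\ref{main}. At a jet $\gamma=(\gamma_i)$, the
cokernel of the differential of $\Phi_A$ is killed by the ideal
$J=\sum_i\gamma_i^*\cJ_{\varphi_i}$. We need to know that the jets for which $J$ has colength
$c$ have codimension proportional to $c$. One cannot simply count the possible
ideals, since for $r\geq 3$ the dimension of the Hilbert scheme grows faster than
$c$. We count instead the linear forms on $A$ which vanish on $J$. Each of them
determines a Gorenstein quotient of $A$, and those which give a quotient of length
$e$ depend on at most $2^re$ parameters. It follows that the convolution of half of
the $\varphi_i$ at most doubles the codimension of any subvariety. The convolution of two
maps with this property is flat. Finally, we apply Musta\c{t}\v{a}'s theorem to the fibers,
using jets in one more variable.

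In the first section we reduce the statements on singularities to dimension
estimates. The second section gives the estimates for Artinian algebras, and the
third proves Theorem~\ref{main}. In the fourth section we prove Theorem~\ref{sums}.
There the Fermat case comes from a degeneration to an anisotropic form, and
H\"older's inequality over finite fields allows us to mix different exponents. The
last section contains examples and open problems.

\section{Jet Basics in Several Variables}

We write $\ell(A)=\dim_kA$. The scheme $X_A$ represents the functor
$S\mapsto\Hom(S\times\Spec A,X)$. There is a projection $\pi\colon X_A\to X$, with a
section $s$ given by the constant jets. The construction commutes with fiber products
and with \'etale base change, and we have
$$(X_A)_m=X_{A[t]/(t^{m+1})}.$$
If $Y$ is a smooth variety, then $\pi\colon Y_A\to Y$ is locally trivial with fiber an
affine space, and $\dim Y_A=\ell(A)\dim Y$. The tangent space to $Y_A$ at $\gamma$ is the
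$A$-module $\gamma^*T_Y$. For a morphism $\varphi$ of smooth varieties, the differential of
$\varphi_A$ at $\gamma$ is $\gamma^*d\varphi$. If $B$ is a quotient of $A$, then $Y_A\to Y_B$ is
smooth, as one sees in \'etale coordinates.

Let $\varphi\colon Y\to W$ be a morphism of smooth varieties, and let $\Crit\varphi$ be the
set where it is not smooth. For a closed subset $Z\subseteq Y$ and a closed point
$\gamma\in\pi^{-1}(Z)$, put
$$c_A(\varphi,Z,\gamma)=\dim Y_A-\dim_\gamma\bigl(\varphi_A^{-1}(\varphi_A(\gamma))\cap\pi^{-1}(Z)\bigr).$$
We say that $\varphi$ is \emph{$r$-flat} if $c_A(\varphi,Y,\gamma)\geq\ell(A)\dim W$ for all
$A\in\cA_r$ and all $\gamma$. Since $Y_A$ and $W_A$ are smooth, this means that $\varphi_A$ is
flat, and then its fibers are l.c.i. We say that $\varphi$ is \emph{$r$-regular} if
$$c_A(\varphi,\Crit\varphi,\gamma)>\ell(A)\dim W$$
for all $A\in\cA_r$ and all $\gamma$ over $\Crit\varphi$. As $\varphi_A$ is smooth at the other
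jets, an $r$-regular morphism is $r$-flat.

\begin{proposition}\label{criterion}
Let $A\in\cA_r$ and let $F$ be a fiber of $\varphi_A$.
\begin{enumerate}
\item[i)] If $\varphi$ is $(r+1)$-regular, then $F$ is l.c.i.\ with rational singularities.
\item[ii)] If $\varphi$ is $(r+1)$-flat and $F$ is normal, then $F$ is log canonical.
\end{enumerate}
\end{proposition}

\begin{proof}
The scheme $F_m$ is a fiber of $\varphi_{A'}$, where $A'=A[t]/(t^{m+1})\in\cA_{r+1}$. In
both cases it is therefore l.c.i.\ of pure dimension $(m+1)\dim F$, for every $m\geq0$.
Assertion ii) follows from \cite{mustata}, Theorem~3.4.

In case i), note that $F_{\rm sing}$ lies over $\Crit\varphi$. Hence the $m$-jets of $F$
centered in $F_{\rm sing}$ form a set of dimension less than $(m+1)\dim F$. For $m=0$ this
shows that $F$ is reduced. For $m=1$ it shows that $F_{\rm sing}$ has codimension at least
two, since the tangent space at a singular point has dimension greater than $\dim F$.
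So $F$ is normal. Each of its components has irreducible jet schemes by
\cite{mustata}, Proposition~1.4, and hence rational singularities by \cite{mustata},
Theorem~0.1.
\end{proof}

The following lemma reduces our estimates to constant jets on subvarieties. Let $\gr A$ be
the graded ring of $A$ with respect to its maximal ideal $\fm_A$. It has the same length and
embedding dimension as $A$.

\begin{lemma}\label{semicont}
Let $y=\pi(\gamma)\in Z$, and let $C\subseteq Y$ be a smooth locally closed subvariety
containing $y$. Then
$$c_A(\varphi,Z,\gamma)\geq c_{\gr A}(\varphi|_C,Z\cap C,s(y)).$$
\end{lemma}

\begin{proof}
Consider the extended Rees algebra $\widetilde A=A[u,u^{-1}\fm_A]$. It is free of rank $\ell(A)$
over $k[u]$, with fiber $A$ at $u\neq0$ and $\gr A$ at $u=0$. The jets with values in its
fibers form smooth families $\widetilde Y$ and $\widetilde W$ over $\AA^1$.

The inclusion $A\subset\widetilde A$ turns $\gamma$ into a section of $\widetilde Y$. Its value is
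$\gamma$ at $u\neq0$, and it is $s(y)$ at $u=0$, because $\fm_A\subset u\widetilde A$. Apply the
semicontinuity of the local dimension of the fibers to $\pi^{-1}(Z)\to\widetilde W$ along
this section. We get
$$c_A(\varphi,Z,\gamma)\geq c_{\gr A}(\varphi,Z,s(y)).$$

Now $C_{\gr A}$ is a smooth subvariety of $Y_{\gr A}$. If its codimension is $e$, then
intersecting with it lowers a local dimension by at most $e$. This gives the assertion.
\end{proof}

\begin{lemma}\label{extra}
Let $G$ be a connected algebraic group, and let $\varphi_i\colon Y_i\to G$, for $i=1,2$, be
morphisms from smooth varieties. If $\varphi_1$ is $r$-flat, then for every closed subset
$Z\subseteq Y_2$ and every $A\in\cA_r$ we have
$$c_A(\varphi_1*\varphi_2,Y_1\times Z,\gamma)\geq\ell(A)\dim G+\codim Z.$$
In particular $\varphi_1*\varphi_2$ is $r$-flat, and it is $r$-regular if $\varphi_2$ is dominant.
\end{lemma}

\begin{proof}
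Project the set in question to $\pi^{-1}(Z)\subseteq(Y_2)_A$. The fibers of this
projection are fibers of $(\varphi_1)_A$, which gives the inequality. For the last assertion,
use $\Crit(\varphi_1*\varphi_2)\subseteq Y_1\times\Crit\varphi_2$ and generic smoothness.
\end{proof}

\section{Dimension Estimates for Artinian Algebras}

Write $A=R/\fa$, where $R=k[x_1,\ldots,x_r]$ and $\fa$ is primary to
$\fm=(x_1,\ldots,x_r)$. Order the monomials first by degree and then lexicographically.
The \emph{initial exponent} of a nonzero polynomial is the exponent of its smallest
monomial. Let $\Sigma(\fa)\subset\N^r$ be the set of exponents which are not initial for any
element of $\fa$. Its complement is stable under the addition of $\N^r$, and the monomials
$x^\beta$ with $\beta\in\Sigma(\fa)$ form a basis of $A$.

The proof of the next proposition uses the classical anisotropic form
$\sum_\rho x^\rho T_\rho^d$ from the theory of $C_r$ fields (see \cite{lang}).

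\begin{proposition}\label{fermat}
Let $A\in\cA_r$ and $d\geq1$. Here $k$ may be any algebraically closed field whose
characteristic does not divide $d$.
\begin{enumerate}
\item[i)] The set $\{T\in A\mid T^d=0\}$ has codimension at least $\ell(A)/d^r$ in $A$.
\item[ii)] If $N\geq d^r$ and $u_1,\ldots,u_N\in A$ are units, then
$\{T\in A^N\mid\sum_iu_iT_i^d=0\}$ has codimension $\ell(A)$ in $A^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\rho\in\{0,\ldots,d-1\}^r$, put
$$\Sigma_\rho=\{\beta\in\N^r\mid d\beta+\rho\in\Sigma(\fa)\}.$$
We have $\Sigma_\rho\subseteq\Sigma_0\subseteq\Sigma(\fa)$ and $\sum_\rho|\Sigma_\rho|=\ell(A)$. Let
$V_\rho\subseteq A$ be spanned by the monomials with exponent in $\Sigma_\rho$.

If $T_\rho\in V_\rho$ are not all zero, then $\sum_\rho x^\rho T_\rho^d\neq0$ in $A$. Indeed, view the
$T_\rho$ as polynomials. The initial exponents of the nonzero summands are distinct modulo
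$d$ and belong to $\Sigma(\fa)$, so the initial exponent of the sum belongs to $\Sigma(\fa)$.
In particular, the cone in i) meets $V_0$ only at the origin. Since
$\dim V_0\geq\ell(A)/d^r$, this proves i).

Consider now the tuples $(v_\rho)\in A^{d^r}$ such that $\sum_\rho v_\rho T_\rho^d$ has no zero on the
projectivization of $\bigoplus_\rho V_\rho$. They form an open set, which contains $(x^\rho)$.
It therefore contains a tuple of units. For this tuple, the zero set of the form is a
cone meeting a subspace of dimension $\ell(A)$ only at the origin, so its codimension is at
least $\ell(A)$. The same holds if we add more variables, which we set to zero on the
subspace. Every unit of $A$ is a $d$th power, so the choice of the units is irrelevant. The
opposite inequality holds because the cone is defined by $\ell(A)$ equations.
\end{proof}

For a $k$-linear form $\alpha\in A^*$, let $\fb_\alpha=\{b\in A\mid\alpha(bA)=0\}$. This is the
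largest ideal on which $\alpha$ vanishes. The \emph{rank} of $\alpha$ is $\ell(A/\fb_\alpha)$, that is, the
rank of the bilinear form $(a,b)\mapsto\alpha(ab)$. The tangent space computation below is
familiar from the study of catalecticant varieties (see \cite{ik}).

\begin{lemma}\label{rank}
If $A\in\cA_r$, then the locally closed set $D_e\subseteq A^*$ of forms of rank $e$ has
dimension at most $2^re$.
\end{lemma}

\begin{proof}
We may assume that $e>0$. A tangent vector to the variety of bilinear forms of rank $e$, at a
form with kernel $K$, vanishes on $K\times K$. Hence every tangent vector to $D_e$ at $\alpha$
vanishes on $\fb_\alpha^2$, and $\dim_\alpha D_e\leq\ell(A/\fb_\alpha^2)$.

Let $\fb\subset R$ be the inverse image of $\fb_\alpha$. If $\beta\notin\Sigma(\fb)$, then
$2\beta+\rho\notin\Sigma(\fb^2)$ for every $\rho\in\{0,1\}^r$. It follows that
$\ell(R/\fb^2)\leq2^r\ell(R/\fb)=2^re$.
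\end{proof}

\begin{lemma}\label{contact}
Let $Y$ be a smooth variety and $\cJ$ an ideal sheaf of order at most $\mu$ at every point.
For $A\in\cA_r$ and an ideal $\fb\subseteq A$, the set
$\{\gamma\in Y_A\mid\gamma^*\cJ\subseteq\fb\}$ has codimension at least $\ell(A/\fb)/\mu^r$.
\end{lemma}

\begin{proof}
We may assume that $\fb$ is proper. Since $Y_A\to Y_{A/\fb}$ is smooth, we may then replace $A$
by $A/\fb$ and assume that $\fb=0$. Let $\gamma$ be in our set, and let $y=\pi(\gamma)$. After
shrinking $Y$, choose $h\in\cJ$ of multiplicity $d$ at $y$, with $1\leq d\leq\mu$. Our set is
contained in $h_A^{-1}(0)$.

On a smooth curve through $y$ with general tangent direction, we have $h=T^d$ in a
suitable \'etale coordinate $T$. Lemma~\ref{semicont} and Proposition~\ref{fermat}\,i) give
$c_A(h,Y,\gamma)\geq\ell(A)/d^r$.
\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{colength}
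Let $n\geq 1$ and $t=n(2\mu)^r$. For $1\leq i\leq t$, let $\cJ_i$ be an ideal sheaf of order at most
$\mu$ at every point of a smooth variety $Y_i$. Put $Y=\prod_iY_i$, and let $A\in\cA_r$. If
$C\subseteq Y_A$ is an irreducible closed subset, then for general $\gamma=(\gamma_i)\in C$ the ideal
$J_\gamma=\sum_i\gamma_i^*\cJ_i$ satisfies
$$n\,\ell(A/J_\gamma)\leq\codim C.$$
\end{proposition}

\begin{proof}
Let $C^\circ\subseteq C$ be a dense open subset, with its reduced structure, on which
$\ell(A/J_\gamma)$ has a constant value $c$. The set
$$P=\{(\gamma,\alpha)\in C^\circ\times A^*\mid\alpha(J_\gamma)=0\}$$
is a vector bundle of rank $c$ over $C^\circ$. Let $e$ be the maximal rank of $\alpha$ on $P$,
and let $P^\circ$ be the dense open subset where it is attained. A general fiber of
$P^\circ\to C^\circ$ has dimension $c$ and is contained in $D_e$. Lemma~\ref{rank} therefore gives
$c\leq2^re$.

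Consider next the projection $P^\circ\to D_e$. Since $J_\gamma$ is an ideal, the condition
$\alpha(J_\gamma)=0$ says that $\gamma_i^*\cJ_i\subseteq\fb_\alpha$ for every $i$. These are conditions on
different factors of $Y_A$. By Lemma~\ref{contact}, each fiber of the projection has
codimension at least $te/\mu^r=n2^re$ in $Y_A$. Using Lemma~\ref{rank} once more, we get
$$\dim C+c=\dim P^\circ\leq2^re+\dim Y_A-n2^re.$$
Hence $\codim C\geq c+(n-1)2^re\geq nc$.
\end{proof}

\section{Flatness of Jet Maps via Convolution}

Let $\psi\colon U\to H$ be a morphism from a variety to a connected algebraic group. We say
that $\psi$ is \emph{half flat} if
$$\codim_H\overline{\psi(C)}\leq2\codim_UC$$
for every irreducible closed subset $C\subseteq U$. This is a variant of the
$\varepsilon$-flatness used by Glazer and Hendel \cite{gh3} to measure the effect of convolution.

\begin{lemma}\label{half}
If $\psi_1\colon U_1\to H$ and $\psi_2\colon U_2\to H$ are half flat, then every fiber of
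$\psi_1*\psi_2$ has codimension at least $\dim H$.
\end{lemma}

\begin{proof}
Let $E$ be an irreducible component of the fiber over $h$. Let $C_i\subseteq U_i$ be the closure
of the projection of $E$, and put $Z_i=\overline{\psi_i(C_i)}$. We have $Z_2=Z_1^{-1}h$, so that
$Z_1$ and $Z_2$ have the same codimension $z$.

The map $E\to Z_1$ is dominant. Its general fiber is contained in the product of a
general fiber of $C_1\to Z_1$ and a general fiber of $C_2\to Z_2$. Therefore
$\dim E\leq\dim C_1+\dim C_2-\dim Z_1$, or equivalently
$$\codim E\geq\codim C_1+\codim C_2+\dim H-z.$$
Since $\codim C_i\geq z/2$, the assertion follows.
\end{proof}

\begin{proposition}\label{halfjets}
With the notation of Theorem~\ref{main}, let $\psi\colon Y\to G$ be the convolution of
$g(2\mu)^r$ of the $\varphi_i$. Then $\psi_A\colon Y_A\to G_A$ is half flat for every $A\in\cA_r$.
\end{proposition}

\begin{proof}
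The restriction of $d\psi$ to the $i$th factor is $d\varphi_i$ followed by a left and a right
translation. Hence $\coker(d\psi)$ is killed by each $\cJ_{\varphi_i}$. It follows that the cokernel
of the differential of $\psi_A$ at $\gamma$ is an $A$-module with $g$ generators, killed by
$J_\gamma=\sum_i\gamma_i^*\cJ_{\varphi_i}$.

Let $C\subseteq Y_A$ be irreducible and closed, and let $\gamma$ be a general point of $C$. By
Proposition~\ref{colength} with $n=g$, this cokernel has dimension at most
$$g\,\ell(A/J_\gamma)\leq\codim C.$$
Restricting the differential to $T_\gamma C$ lowers its rank by at most $\codim C$. Thus
$\psi_A|_C$ has rank at least $\dim G_A-2\codim C$ at a general point, and its image has at
least this dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $G_A$ is connected, of dimension $g\ell(A)$. By Proposition~\ref{halfjets} and
Lemma~\ref{half}, the convolution of the first $2g(2\mu)^r$ morphisms is $r$-flat.
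Lemma~\ref{extra} shows that the remaining factors preserve this property, which proves i).

If $t>2g(2\mu)^{r+1}$, then $\varphi_1*\cdots*\varphi_{t-1}$ is $(r+1)$-flat by i). As $\varphi_t$ is
dominant, $\Phi$ is $(r+1)$-regular by Lemma~\ref{extra}. We conclude by
Proposition~\ref{criterion}\,i).
\end{proof}

\section{Sums of Functions via Exponential Sums}

We first treat sums of powers. The use of H\"older's inequality to pass from equal
exponents to unequal ones is borrowed from the circle method (see \cite{vaughan}).

\begin{proposition}\label{powers}
Let $X\subset\AA^N$ be defined by $\sum_iT_i^{d_i}$, with all $d_i\geq2$. Let $r\geq 1$,
$A\in\cA_r$, and $\sigma=\sum_i1/p_r(d_i)$. If $\sigma\geq1$, then $X_A$ has pure dimension
$(N-1)\ell(A)$. If $\sigma>1$, then $X_A$ is irreducible.
\end{proposition}

\begin{proof}
Put $\ell=\ell(A)$. Since $X_A\subset A^N$ is defined by $\ell$ equations, all its components have
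dimension at least $(N-1)\ell$.

The algebra $A$ is defined over a finitely generated subring of $k$, over which we may
assume it to be free and generated by $r$ nilpotent elements. The dimension and the
geometric irreducibility of the fibers of a family are constructible properties. So it is
enough to prove both assertions, geometrically, for an algebra of this kind over a finite
field of characteristic greater than all the $d_i$. Let $\FF_q$ run through the finite
extensions of this field, and let $A_q$ be the corresponding algebra. The implied constants
below do not depend on $q$.

Fix a nontrivial additive character $\chi$ of $\FF_q$. For $\alpha\in A_q^*$, put
$$S_i(\alpha)=q^{-\ell}\sum_{T\in A_q}\chi\bigl(\alpha(T^{d_i})\bigr).$$
The orthogonality of characters gives
\begin{equation}\label{count}
\#X_A(\FF_q)=q^{(N-1)\ell}\Bigl(1+\sum_{\alpha\neq0}\prod_iS_i(\alpha)\Bigr).
\end{equation}

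Let $p_i=p_r(d_i)$. Since $p_i$ is even, orthogonality also shows that
$q^{(p_i-1)\ell}\sum_\alpha|S_i(\alpha)|^{p_i}$ is the number of solutions in $A_q$ of
$$T_1^{d_i}+\cdots+T_{p_i/2}^{d_i}=T_{p_i/2+1}^{d_i}+\cdots+T_{p_i}^{d_i}.$$
As $p_i\geq d_i^r$, this variety has dimension $(p_i-1)\ell$ by Proposition~\ref{fermat}\,ii).
Therefore
\begin{equation}\label{mean}
\sum_\alpha|S_i(\alpha)|^{p_i}=O(1).
\end{equation}

If $\alpha\neq0$, then $T\mapsto\alpha(T^{d_i})$ is a nonzero form, since its differential at $T=1$
is $d_i\alpha$. As $q>d_i$, it does not vanish at some $v\in A_q$. On every line parallel to $v$
it is a polynomial of degree exactly $d_i$, and Weil's bound \cite{weil} gives
\begin{equation}\label{sup}
|S_i(\alpha)|\leq(d_i-1)q^{-1/2}.
\end{equation}

We have $\sum_i1/(\sigma p_i)=1$. By H\"older's inequality,
$$\Bigl|\sum_{\alpha\neq0}\prod_iS_i(\alpha)\Bigr|\leq
\prod_i\Bigl(\sum_{\alpha\neq0}|S_i(\alpha)|^{\sigma p_i}\Bigr)^{1/(\sigma p_i)}.$$
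If $\sigma\geq1$, the right-hand side is bounded by (\ref{mean}). If $\sigma>1$, it tends to zero
as $q\to\infty$, by (\ref{mean}) and (\ref{sup}).

We now use (\ref{count}) and the Lang--Weil estimate \cite{lw}, over the extensions of a field
of definition of all the geometric components. In the first case there is no component of
dimension greater than $(N-1)\ell$. In the second case there is exactly one of this dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sums}]
We claim that $f$ is $r$-flat if $\sigma_r\geq1$, and $r$-regular if $\sigma_r>1$. Let $\gamma$ be an
$A$-jet centered at $y=(y_i)$. We may assume that $y\in\Crit f=\prod_i\Crit f_i$. The
multiplicity $e_i$ of $f_i-f_i(y_i)$ at $y_i$ then satisfies $2\leq e_i\leq d_i$.

Choose smooth curves $C_i$ through $y_i$ with general tangent directions, and put
$C=\prod_iC_i$. In suitable \'etale coordinates centered at $y$ we have
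$$f|_C=f(y)+\sum_iT_i^{e_i},$$
and $\Crit f\cap C=\{y\}$ near $y$. Moreover $\sum_i1/p_r(e_i)\geq\sigma_r$.

We apply Proposition~\ref{powers} to $\gr A$. If $\sigma_r\geq1$, it gives
$$c_{\gr A}(f|_C,C,s(y))=\ell(A).$$
If $\sigma_r>1$, the jet scheme of $\sum_iT_i^{e_i}=0$ is irreducible, and the jets over the
origin form a proper closed subset of it. Hence
$$c_{\gr A}(f|_C,\{y\},s(y))>\ell(A).$$
The claim now follows from Lemma~\ref{semicont}. It proves i) and, together with
Proposition~\ref{criterion}\,i), it proves iii).

Suppose finally that $\sigma_{r+1}\geq1$. For $r\geq1$ and $d\geq2$ we have
$p_{r+1}(d)\geq2p_r(d)$, so that $\sigma_r\geq2$. Every term of $\sigma_r$ is at most $1/2$. By the
claim, $f_1+\cdots+f_{N-2}$ is $r$-flat. Lemma~\ref{extra}, applied with
$Z=\Crit f_{N-1}\times\Crit f_N$, shows that the singular locus of $X_A$ has codimension at least
two. Being l.c.i., $X_A$ is normal. Since $f$ is $(r+1)$-flat, ii) follows from
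Proposition~\ref{criterion}\,ii).
\end{proof}

\section{Examples and Open Problems}

We begin with the obstruction which shows that our thresholds are the right ones.

\begin{proposition}\label{necessary}
Let $X\subset\AA^N$ be defined by $\sum_iT_i^{d_i}$, with $N\geq2$. If $\sum_i1/d_i^r<1$, then for
$j\gg0$ and every $\fm$-primary ideal $\fa\subseteq\fm^j$, the scheme $X_{R/\fa}$ is not pure
dimensional.
\end{proposition}

\begin{proof}
Put $A=R/\fa$, and let $L\subset A^N$ be the linear subspace where
$T_i\in\fm^{\lceil j/d_i\rceil}A$ for all $i$. Its codimension is
$$\sum_i\ell(R/\fm^{\lceil j/d_i\rceil})=\frac{j^r}{r!}\sum_i\frac1{d_i^r}+O(j^{r-1}),$$
which is less than $\ell(R/\fm^j)$ for $j\gg0$. On $L$ we have $\sum_iT_i^{d_i}\in\fm^jA$, so that
$X_A\cap L$ is a cone defined in $L$ by $\ell(A)-\ell(R/\fm^j)$ equations. Therefore
$\dim X_A>(N-1)\ell(A)$. On the other hand, the jets over $X_{\rm reg}$ form a nonempty open
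subset of dimension $(N-1)\ell(A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{brieskorn}]
For even $d$ we have $p_r(d)=d^r$. So all the sufficiency statements follow from
Theorem~\ref{sums}, and Proposition~\ref{necessary} gives the necessity of the first condition.

Suppose that all $X_m$ are normal and log canonical. They are connected, hence irreducible,
and therefore l.c.i.\ by \cite{mustata}, Proposition~1.4. Ein and Musta\c{t}\v{a} \cite{em}
proved that a normal, log canonical, l.c.i.\ variety has pure dimensional jet schemes. Thus
$(X_m)_m=X_A$ is pure dimensional for $A=k[x_1,x_2]/(x_1^{m+1},x_2^{m+1})$ and every $m$.
Proposition~\ref{necessary} gives $\sum_i1/d_i^2\geq1$.
\end{proof}

\begin{example}
Let $\varphi\colon\AA^1\to\AA^1$ be given by $\varphi(T)=T^d$, with $d\geq2$. Here $g=1$ and $\mu=d-1$.
By Proposition~\ref{necessary}, at least $(\mu+1)^r$ factors are needed to make a convolution
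power of $\varphi$ $r$-flat. Hence for $g=1$ the bound in Theorem~\ref{main}\,i) is within a
factor $2^{r+1}$ of the best possible one. In particular, no number of factors works for all
$r$ at once.
\end{example}

\begin{example}
Let $h$ be any nonconstant function on a smooth variety. By Theorem~\ref{sums}, every jet
scheme $X_m$ of the hypersurface
$$h(y)+T_1^2+T_2^2+T_3^2+T_4^2=0$$
has rational singularities. Three squares are not enough, as one sees by taking $h=y^4$ in
Corollary~\ref{brieskorn}. With $2^{r+1}$ squares, the conclusion holds for all $X_A$ with $A\in\cA_r$.
\end{example}

\begin{example}
Let $\g$ be a simple Lie algebra. In the appendix to \cite{mustata}, Eisenbud and Frenkel
show that the adjoint quotient of $\g$ is $1$-flat. This does not extend to two variables.
Indeed, the nilpotent cone of ${\mathfrak{sl}}_2$ is defined by a sum of three squares, and
Proposition~\ref{necessary} applies.

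Moment maps behave better. The bracket $\g\times\g\to\g$ is dominant. If $g=\dim\g$, the maximal
minors of its differential have degree $g$, so we may take $\mu=g$. For $t>(2g)^{r+2}$,
Theorem~\ref{main} shows that
$$(\g\otimes A)^{2t}\to\g\otimes A,\qquad(a_i,b_i)_i\mapsto\sum_{i=1}^t[a_i,b_i],$$
is flat for every $A\in\cA_r$, and that its fibers are complete intersections with rational
singularities. The map is homogeneous. Hence the coordinate ring of the source is a free
module over that of the target.
\end{example}

\begin{remark}
If $\varphi$ is $r$-regular and $X$ is an irreducible fiber of $\varphi$, then $X_A$ is integral for
every $A\in\cA_r$. Indeed, $X_A$ is l.c.i., and the jets over $X_{\rm reg}$ are dense in it. For
the same reason, the truncation maps are dominant. It follows that the scheme of
$k[[x_1,\ldots,x_r]]$-valued points of $X$ is integral. This is a form of Kolchin's
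irreducibility theorem in $r$ variables.
\end{remark}

\begin{question}
Can $p_r(d)$ be replaced by $d^r$ in Theorem~\ref{sums} when $d$ is odd? Parity is used only
to obtain (\ref{mean}), and Proposition~\ref{fermat} gives the exact threshold for the Fermat
hypersurface in every degree. Does iii) still hold when $\sigma_{r+1}=1$?
\end{question}

\begin{question}
Is there a numerical condition on an embedded resolution of an arbitrary l.c.i.\ variety
$X$ which is equivalent to all $X_m$ having rational singularities? Corollary~\ref{brieskorn}
suggests that such a condition should be quadratic in the weights of a valuation, whereas
the condition for irreducibility in \cite{mustata} is linear.
\end{question}

\end{document}
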